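# The quantum Toda lattice is the spherical nil-DAHA: a proof by matrix coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Ginzburg's theorem that the bi-Whittaker reduction $\mathbb W$ of the ring of differential operators on a simply connected semisimple group is isomorphic, as a filtered algebra, to the spherical degenerate nil-DAHA. We let both algebras act on the center of the enveloping algebra, and show that both actions are faithful and have the same image. Apart from textbook material, the only input is Kostant's slice theorem.

## 1. Introduction

### 1.1. The two algebras

Let $G$ be a connected, simply connected, semisimple complex group. Identify $\mathfrak g=\operatorname{Lie}G$ with $\mathfrak g^*$ by the Killing form. Fix a principal $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$, and let $\mathfrak g(j)$ be the $j$-eigenspace of $\frac12\operatorname{ad}\mathsf h$. Put
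$$\mathfrak n=\bigoplus_{j<0}\mathfrak g(j),\quad \mathfrak t=\mathfrak g(0),\quad \bar{\mathfrak n}=\bigoplus_{j>0}\mathfrak g(j),\quad \mathfrak b=\mathfrak t\oplus\mathfrak n,\quad \bar{\mathfrak b}=\mathfrak t\oplus\bar{\mathfrak n}.$$
Let $N,T,B$ be the corresponding subgroups and $W$ the Weyl group. Then $\psi=(\mathsf e,-)$ is a nondegenerate character of $\mathfrak n$. Write $x^\psi=x-\psi(x)$ for $x\in\mathfrak n$.

Let $U=U\mathfrak g$, $S=\mathbb C[\mathfrak t^*]$ and $K=\operatorname{Frac}S$. We identify the center $Z$ of $U$ with $S^W$ by the Harish-Chandra isomorphism.

**The algebra $\mathbb W$.** Let $D$ be the ring of differential operators on $G$. For $x\in\mathfrak g$ put
$$R_xf(g)=\tfrac d{dt}f(ge^{tx})\big|_{t=0},\qquad L_xf(g)=\tfrac d{dt}f(e^{tx}g)\big|_{t=0}.$$
These extend to a homomorphism $R$ and an antihomomorphism $L$ from $U$ to $D$, with commuting images. At a point $g$, the operator $R_u$ agrees with $L_{\operatorname{Ad}(g)u}$. In particular $R_z=L_z$ for $z\in Z$, and we denote this operator by $z$.

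Let $\mathfrak k=L(\mathfrak n^\psi)+R(\mathfrak n^\psi)$. Define
$$P=D/D\mathfrak k,\qquad \mathbb W=P^{N\times N}=\{a\in P:\mathfrak ka=0\}.$$
Sign conventions for $\psi$ are immaterial, because all pairs of nondegenerate characters are conjugate under $T\times T$.

Conjugation by the one-parameter subgroup of $\frac12\mathsf h$ grades $\mathcal O(G)$, $U$ and $D$. For $x\in\mathfrak g(j)$, the elements $x,R_x,L_x$ have weight $j$. In the *Kazhdan filtration* $F$ of $U$ or $D$, the space $F_n$ is spanned by the elements of order $\le k$ and weight $j$ with $k+j\le n$. It induces filtrations on $P$ and $\mathbb W$. (We halve the Kazhdan indices of [Gi], so that $\mathfrak t$ has degree one on both sides of the theorem.)

**The algebra $\mathbb H^{\rm sph}$.** Let $\Lambda\supset\Lambda_0$ be the weight and root lattices. The groups $\widetilde W=W\ltimes\Lambda$ and $W_{\rm aff}=W\ltimes\Lambda_0$ act on $S$, with $\mu\in\Lambda$ acting by $(\tau_\mu p)(x)=p(x-\mu)$. An *affine coroot* is a function $\gamma=\alpha^\vee+k\in S$, with $\alpha$ a root and $k\in\mathbb Z$. It defines a reflection $s_\gamma\in W_{\rm aff}$ and a Demazure operator
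$$\theta_\gamma=\gamma^{-1}(s_\gamma-1)\in K\rtimes\widetilde W,$$
which preserves $S$. For a reduced expression $w=s_{\gamma_1}\cdots s_{\gamma_l}\omega$, with $\gamma_i$ simple and $\ell(\omega)=0$, put $\theta_w=\theta_{\gamma_1}\cdots\theta_{\gamma_l}\omega$. The extended affine nil Hecke algebra of Kostant and Kumar at $\hbar=1$, and its filtration, are by definition ([KK], [Gi, §7])
$$\mathbb H=\bigoplus_{w\in\widetilde W}S\,\theta_w\ \subset\ K\rtimes\widetilde W,\qquad F_n\mathbb H=\bigoplus_wS_{\le n+\ell(w)}\,\theta_w .$$
Let $\varepsilon=|W|^{-1}\sum_{w\in W}w$ and $\mathbb H^{\rm sph}=\varepsilon\mathbb H\varepsilon$, with the induced filtration.

By Dedekind's lemma, an element of $K\rtimes\widetilde W$ is determined by its restriction to $S$. Since $\varepsilon S=Z$, we may and do regard $\mathbb H^{\rm sph}$ as a subalgebra of $\operatorname{End}_{\mathbb C}Z$.

> **Theorem** ([Gi, Theorem 1.2.1]). There is an algebra isomorphism $\Phi:\mathbb W\to\mathbb H^{\rm sph}$ with $\Phi(F_n\mathbb W)=F_n\mathbb H^{\rm sph}$ for all $n\in\mathbb Z$. Its restriction to $Z$ is the Harish-Chandra isomorphism onto $S^W\varepsilon$.

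The extended version, [Gi, Theorem 8.1.2] and its corollary, is deduced in §7.

### 1.2. Earlier proofs

I know of two proofs.

1. Bezrukavnikov and Finkelberg [BF, Theorem 3] use geometric Satake to identify the Rees algebra of $\mathbb W$ with the equivariant homology of the dual affine Grassmannian. The work of Kostant and Kumar [KK, Ku] identifies that homology with the Rees algebra of $\mathbb H^{\rm sph}$. Lonergan's description of $\mathbb W$-modules [Lo1] also starts from [BF].

2. Ginzburg's proof [Gi] avoids geometric Satake. It uses the Gelfand–Graev action on differential operators on the base affine space [BBP, GR], the blow-up description of the universal centralizer [BFM], and Lonergan's descent theorem [Lo2]. It also computes $\operatorname{gr}\mathbb W$ by a spectral sequence and uses an $\hbar$-adic closure argument. These last steps are delicate because the Kazhdan filtration is unbounded below (see also [Li]).

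Later work includes monoidal refinements [Ga, GaG1], a description of the classical limit by Demazure operators [GaG2], and a difference-operator realization for $GL_N$ [Ka].

### 1.3. What is new

The theorem is known; the contribution is the proof. It uses none of the results just listed. It never computes $\operatorname{gr}\mathbb W$, and every argument from graded to filtered objects concerns a filtration that is bounded below.

The delta function of $N\subset G$ gives an action $\Phi$ of $\mathbb W$ on $Z$. Each finite-dimensional $G$-module $V$ gives a matrix representation $z\mapsto A(z)$ of $Z$, with eigenvalues $\tau_\mu z$ for the weights $\mu$ of $V$. By Peter–Weyl, $\Phi(\mathbb W)$ is spanned by the operators $z\mapsto\operatorname{tr}(A(z)X)$. The rest is mostly linear algebra:

- Diagonalizing $A$ over $K$ gives $\Phi(\mathbb W)\subset\mathbb H^{\rm sph}$.
- Triangularizing $A$ over $S$ gives the opposite inclusion.
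- Computing the commutant of $A$ shows that $\ker\Phi$ is $Z$-torsion, and a dimension count shows that $\mathbb W$ has no torsion.

Several ingredients are known in some form, and are proved again here. Lemma 1 is a variant of a criterion in [Ku, Ch. 11]; compare [GKV, Kl]. Lemma 2 goes back to Kostant [K2], and its proof follows Gan and Ginzburg [GG]. The modules $\kappa$ below, their triangular form, and the idea of describing $\mathbb W$ through them appear in [BF]; see also [GaG1]. Conjugating affine Demazure operators to finite ones is Lonergan's suggestion in [Gi, §7.2].

We use textbook facts about semisimple groups, Coxeter groups and complete intersections, together with the following result.

> **Kostant's slice theorem** [K1, K2]. Let $\Sigma=\mathsf e+\mathfrak g^{\mathsf f}$. The action map $N\times\Sigma\to\mathsf e+\mathfrak b$ is an isomorphism of varieties, and restriction $\mathcal O(\mathfrak g)^G\to\mathcal O(\Sigma)$ is an isomorphism.

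We write $\sigma$ for symbols. We identify $\operatorname{gr}D$ with $\mathcal O(G\times\mathfrak g)$ so that $\sigma(R_x)(g,y)=(x,y)$ and $\sigma(L_x)(g,y)=(x,\operatorname{Ad}(g)y)$. A *filtered isomorphism* is a bijection mapping each $F_n$ onto $F_n$. For exhaustive filtrations bounded below, a filtered map that is bijective on $\operatorname{gr}$ is a filtered isomorphism.

## 2. Recognizing elements of $\mathbb H$

For a rational function put $\deg(p/p')=\deg p-\deg p'$.

**Lemma 1.** *Let $u=\sum_wu_ww\in K\rtimes\widetilde W$ be supported on a single coset of $W_{\rm aff}$. If $uS\subset S$ and $\deg u_w\le n$ for all $w$, then $u\in F_n\mathbb H$.*

*Proof.* Let $d_w$ be the product of the $\ell(w)$ affine coroots $\gamma$, taken up to sign, with $\ell(s_\gamma w)<\ell(w)$. Expanding the product that defines $\theta_w$ gives
$$\theta_w=\pm d_w^{-1}w+(\text{terms with shorter elements of the same coset}),$$
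and all coefficients have degree $\le-\ell(w)$.

Let $w$ have maximal length in the support of $u$. It suffices to show that $u_wd_w\in S$. Indeed, then $u_wd_w\theta_w\in F_n\mathbb H$, and subtracting it with the correct sign preserves the hypotheses and replaces $w$ by shorter elements. So we may use induction.

For $h\in\mathfrak t$ and $y\in\widetilde W$, the operation $u\mapsto uh-y(h)u$ preserves the condition $uS\subset S$. It multiplies each coefficient $u_v$ by $v(h)-y(h)$. Apply it once for each $y\ne w$ in the support, and evaluate the result on $1$. For any choice of $h_y\in\mathfrak t$ we get
$$u_w\prod_{y\neq w}\bigl(w(h_y)-y(h_y)\bigr)\in S.\tag{1}$$

Fix an irreducible polynomial $p$. We can choose $h_y$ so that $p$ does not divide the factor indexed by $y$, unless $yw^{-1}$ fixes the hypersurface $p=0$ pointwise. A nontrivial element of $W_{\rm aff}$ that does so is a reflection $s_\gamma$ with $\gamma$ proportional to $p$; this uses $\mathbb C\alpha\cap\Lambda_0=\mathbb Z\alpha$.

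So there is at most one exceptional $y$, namely $y=s_\gamma w$. If it occurs, then $\ell(y)<\ell(w)$ by maximality and parity, so $p$ divides $d_w$. Its factor in (1) can be chosen nonzero, and has degree $\le1$. In all cases, (1) shows that $u_wd_w$ has no pole along $p=0$. ∎

## 3. Whittaker vectors

For a $U$-module $M$ put $\operatorname{Wh}M=\{m:\mathfrak n^\psi m=0\}$. Call a filtration of $M$ *admissible* if it is exhaustive, bounded below, compatible with the Kazhdan filtration of $U$, and satisfies
$$x^\psi F_nM\subset F_{n+j}M\qquad(x\in\mathfrak g(j),\ j<0).$$
Then $\operatorname{gr}M$ is a module over $\mathcal O(\mathsf e+\mathfrak b)$. Each such $x^\psi$ induces an operator of negative degree $j$ on $\operatorname{gr}M$. This action of $\mathfrak n$ is locally nilpotent, so it integrates to an $N$-equivariant structure on the module.

**Lemma 2.** *Let $M$ have an admissible filtration.*

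*(a) We have $\operatorname{gr}\operatorname{Wh}M=(\operatorname{gr}M)^N$.*

*(b) Let $\phi:M\to M'$ be any map of $U$-modules. If $m\in F_nM$ and $\phi(m)\in\operatorname{Wh}M'$, then $\phi(m)\in\phi(F_n\operatorname{Wh}M)$.*

*Proof.* By the slice theorem, $\operatorname{gr}M\cong\mathcal O(N)\otimes(\operatorname{gr}M)^N$. Since $H^1(\mathfrak n,\mathcal O(N))=H^1_{\rm dR}(N)=0$, we get $H^1(\mathfrak n,\operatorname{gr}M)=0$.

Let $\mathfrak n$ act on $M$ through $x\mapsto x^\psi$. Say that a cocycle $\eta:\mathfrak n\to M$ has degree $\le n$ if $\eta(\mathfrak g(j))\subset F_{n+j}M$ for all $j<0$. Its symbol is a coboundary, so subtracting the coboundary of an element of $F_nM$ lowers its degree. The filtration is bounded below, so by repeating this we find that $\eta$ is the coboundary of an element of $F_nM$.

For (a), suppose that $m\in F_nM$ has invariant symbol. The cocycle $x\mapsto x^\psi m$ has degree $\le n-1$, so $m$ can be corrected by an element of $F_{n-1}M$ to a Whittaker vector. The other inclusion is clear. For (b), the same cocycle has degree $\le n$ and takes values in $\ker\phi$, whose induced filtration is admissible. So $m$ can be corrected by an element of $F_n\ker\phi$. ∎

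The lemma also holds for right modules and for $\mathfrak g\oplus\mathfrak g$.

Let $Q=U/U\mathfrak n^\psi\cong U\bar{\mathfrak b}$. Its filtration is admissible, and $\operatorname{gr}Q=\mathcal O(\mathsf e+\mathfrak b)$. By Lemma 2(a) and the slice theorem, $Z\to\operatorname{Wh}Q$ is a filtered isomorphism, and $\operatorname{gr}Z=\mathcal O(\Sigma)$.

Let $V$ be a finite-dimensional $G$-module. Place the $\mathsf h$-eigenvalues $2i$ and $2i+1$ in degree $i$, and give $V^*$ the dual grading. The tensor product filtration on $V\otimes Q$ is admissible. Put
$$\kappa=\kappa_V=\operatorname{Wh}(V\otimes Q).$$
It is a $Z$-module through the coproduct $\Delta$. By Lemma 2(a),
$$\operatorname{gr}\kappa=\{N\text{-equivariant maps }\mathsf e+\mathfrak b\to V\}=V\otimes\mathcal O(\Sigma).\tag{2}$$
Choose a weight basis $v_i$ of $V$, and elements $m_i\in\kappa$ with symbols $v_i\otimes1$ in (2). They give a filtered isomorphism $\kappa\cong Z\otimes V$. We let $F_n\operatorname{End}_Z\kappa$ consist of the endomorphisms of degree $\le n$.

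The algebra
$$\mathcal E=(\operatorname{End}V\otimes U)^G$$
acts on $V\otimes Q$ and commutes with $\Delta(U)$. Hence it acts $Z$-linearly on $\kappa$. An element of $\mathcal E$ of PBW order $\le d$ has total weight zero, so it acts with degree $\le d$. On (2) it acts by its symbol, a $G$-equivariant map $\mathfrak g\to\operatorname{End}V$.

For $z\in Z$, let $A(z)\in\operatorname{End}_Z\kappa$ be the action of $1\otimes z\in\mathcal E$. List the distinct weights $\mu_1,\dots,\mu_r$ of $V$ so that $\mu_k(\mathsf h)$ is nonincreasing. Then each $V^k=V_{\mu_1}\oplus\dots\oplus V_{\mu_k}$ is $\bar{\mathfrak b}$-stable.

**Lemma 3.** *There is a filtered $S$-linear isomorphism $S\otimes_Z\kappa\cong S\otimes V$ under which $A(z)$ preserves each $S\otimes V^k$ and acts on $S\otimes(V^k/V^{k-1})$ by the scalar $\tau_{\mu_k}z$.*

*Proof.* Let $\rho$ be the half-sum of the roots of $\mathfrak n$. For a $U$-module $M$, make $M/\bar{\mathfrak n}M$ an $S$-module by letting $h\in\mathfrak t$ act as $h+\rho(h)$. By the definition of the Harish-Chandra isomorphism, this extends the action of $Z$.

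The map $U\bar{\mathfrak b}\otimes V\to V\otimes Q$, $u\otimes v\mapsto\Delta(u)(v\otimes1)$, induces the identity on $\operatorname{gr}$. So it is a filtered isomorphism, and it identifies $U\bar{\mathfrak b}\otimes V^k$ with $V^k\otimes Q$. Thus
$$(V\otimes Q)/\bar{\mathfrak n}(V\otimes Q)=S\otimes V,$$
and $1\otimes z$ preserves $S\otimes V^k$. The $k$-th subquotient is $V_{\mu_k}\otimes Q/\bar{\mathfrak n}Q$. On it $1\otimes h=\Delta(h)-\mu_k(h)$, so $1\otimes z$ acts by $\tau_{\mu_k}z$.

Projection to coinvariants gives a filtered $S$-linear map $S\otimes_Z\kappa\to S\otimes V$ commuting with $1\otimes z$. On symbols, it restricts maps $\mathsf e+\mathfrak b\to V$ to $\mathsf e+\mathfrak t$. By the slice theorem, there is a morphism $\nu:\mathsf e+\mathfrak t\to N$ with $y\in\operatorname{Ad}(\nu(y))\Sigma$. Equivariance gives $\sigma(m_i)(y)=\nu(y)v_i$. So the associated graded map is the invertible matrix $\nu$. ∎

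## 4. The action of $\mathbb W$ on $Z$

Let $I\subset\mathcal O(G)$ be the ideal of $N$. Put
$$\mathcal B=D/\bigl(DI+D\,R(\mathfrak n^\psi)\bigr),$$
and let $\delta$ be the class of $1$. Think of $\delta$ as $e^\psi$ times the delta function of $N$.

By PBW, $D=R(U\bar{\mathfrak b})\otimes\mathcal O(G)\otimes R(U\mathfrak n)$, compatibly with weights and orders. Also $R(\mathfrak n)$ preserves $I$. Therefore
$$\mathcal B=U\bar{\mathfrak b}\otimes\mathcal O(N)\tag{3}$$
as filtered spaces, and $\operatorname{gr}D\to\operatorname{gr}\mathcal B$ is restriction of functions to $N\times(\mathsf e+\mathfrak b)$.

**Lemma 4.** *The map $z\mapsto z\delta$ is a filtered isomorphism from $Z$ onto $\{b\in\mathcal B:\mathfrak kb=0\}$.*

*Proof.* We first show that $L_x\delta=\psi(x)\delta$ for $x\in\mathfrak n$. Choose a basis $x_k$ adapted to $\mathfrak g=\mathfrak n\oplus\bar{\mathfrak b}$. Write $\operatorname{Ad}(g^{-1})x=\sum f_k(g)x_k$, so that $L_x=\sum f_kR_{x_k}$.

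The terms with $x_k\in\mathfrak n$ contribute $\psi(x)\delta$, because $\psi$ is $N$-invariant. For $x_k\in\bar{\mathfrak b}$ we have $f_k\in I$, so $f_kR_{x_k}\delta=-R_{x_k}(f_k)\delta$. At $g\in N$, the sum of these functions $R_{x_k}(f_k)$ is the trace of $\operatorname{ad}(\operatorname{Ad}(g^{-1})x)$ on $\mathfrak g/\mathfrak n$. This operator is nilpotent, so the trace is zero, and the claim follows.

Consequently $L_x-\psi(x)$ acts on (3) as the vector field $L_x$ on the factor $\mathcal O(N)$. The joint kernel of these operators is $U\bar{\mathfrak b}\otimes1=R(U)\delta\cong Q$. Inside it, the joint kernel of $R(\mathfrak n^\psi)$ is $\operatorname{Wh}Q=Z$. ∎

The algebra $\mathbb W$ acts on the vectors killed by $\mathfrak k$ in any left $D$-module. We obtain an algebra homomorphism
$$\Phi:\mathbb W\to\operatorname{End}_{\mathbb C}Z,\qquad a\cdot z\delta=\Phi(a)(z)\,\delta .$$
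For $z\in Z$, the operator $\Phi(z)$ is multiplication by $z$. If $a\in F_nD$ represents an element of $\mathbb W$, then Lemma 4 and the description of $\operatorname{gr}\mathcal B$ give
$$\Phi(a)(1)\in F_nZ,\qquad \sigma_n\bigl(\Phi(a)(1)\bigr)(y)=\sigma_n(a)(1,y)\quad(y\in\Sigma).\tag{4}$$

## 5. Matrix coefficients

**Proposition 5.** *For each $V$ there is a left $Z$-linear map $\beta=\beta_V:\operatorname{End}_Z\kappa_V\to\mathbb W$ with the following properties.*

*(a) $\Phi(\beta(X))(z)=\operatorname{tr}(A(z)X)$ for all $z\in Z$.*

*(b) $\beta(CX)=\beta(XC)$ for all $C\in\mathcal E$.*

*(c) $F_n\mathbb W=\sum_{V\text{ irreducible}}\beta_V(F_n\operatorname{End}_Z\kappa_V)$. Every element of $\mathbb W$ lies in the image of a single $\beta_V$, with $V$ possibly reducible.*

*Proof.* Let $Q'=U/\mathfrak n^\psi U$, and view $V^*$ as a right module. Put $\kappa'=\{m'\in V^*\otimes Q':m'\mathfrak n^\psi=0\}$. As in (2), $\operatorname{gr}\kappa'=V^*\otimes\mathcal O(\Sigma)$.

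For homogeneous $\xi\in V^*$ and $v\in V$, the function $f_{\xi,v}(g)=\xi(gv)$ has weight $\deg\xi+\deg v$. So there is a filtered map
$$\beta:(V^*\otimes Q')\otimes(V\otimes Q)\to P,\qquad \beta(\xi\otimes u',\,v\otimes u)=f_{\xi,v}\,L_{u'}R_u .$$
The Leibniz rule gives
$$R_x\,\beta(m',m)=\beta(m',xm),\qquad L_x\,\beta(m',m)=\beta(m'x,m)\qquad(x\in\mathfrak g).\tag{5}$$
Hence $\beta$ induces a left $Z$-linear map $\kappa'\otimes_Z\kappa\to\mathbb W$.

We need two more identities, for $z\in Z$ and $C\in\mathcal E$:
$$\beta(m',m)\,z=\beta(m',A(z)m),\qquad \beta(m'C,m)=\beta(m',Cm).\tag{6}$$
The first is immediate. For the second, write $C=\sum X_i\otimes u_i$. We must show that
$$\sum f_{\xi,X_iv}\,R_{u_i}=\sum f_{\xi X_i,v}\,L_{u_i}.$$
At a point $g$, the left side equals $\sum\xi\bigl((gX_ig^{-1})gv\bigr)L_{\operatorname{Ad}(g)u_i}$. This equals the right side because $C$ is $G$-invariant.

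Define a $Z$-bilinear pairing $\kappa'\times\kappa\to Z$ by
$$\langle m',m\rangle=\Phi(\beta(m',m))(1).$$
By (4) it is filtered. Since $f_{\xi,v}(1)=\xi(v)$, its symbol is the standard pairing between $V^*\otimes\mathcal O(\Sigma)$ and $V\otimes\mathcal O(\Sigma)$. So $\kappa'\to\operatorname{Hom}_Z(\kappa,Z)$ is a filtered isomorphism. We use it to identify $\kappa'\otimes_Z\kappa$ with $\operatorname{End}_Z\kappa$, where $m'\otimes m$ corresponds to $X=\langle m',-\rangle m$. This defines $\beta_V$.

By the first identity in (6),
$$\Phi(\beta(X))(z)=\Phi(\beta(X)z)(1)=\langle m',A(z)m\rangle=\operatorname{tr}(A(z)X),$$
which is (a). By the second, $\langle m'C,-\rangle=\langle m',C(-)\rangle$. So $XC$ and $CX$ correspond to $m'C\otimes m$ and $m'\otimes Cm$, and the same identity gives (b).

In (c), the inclusion $\supset$ holds because $\beta$ is filtered. Conversely, let $a\in F_n\mathbb W$. Since $D=\mathcal O(G)\otimes R(U)$, Peter–Weyl shows that $a$ is the image of an element of degree $\le n$ in a finite sum
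$$\bigoplus_s(V_s^*\otimes Q')\otimes(V_s\otimes Q),\qquad V_s\text{ irreducible}.$$
By (5) and Lemma 2(b) for $\mathfrak g\oplus\mathfrak g$, we may take this element to be a Whittaker vector. It then lies in $\bigoplus_sF_n(\kappa'_{V_s}\otimes\kappa_{V_s})$, which proves the inclusion $\subset$. For the last assertion take $V=\bigoplus V_s$. ∎

## 6. Proof of the theorem

Let $q\in Z$ be the Casimir element $q(x)=(x,x)$. For $\mu\ne\lambda$, the polynomial $\tau_\mu q-\tau_\lambda q$ has degree exactly one.

By Lemma 3, $A(q)$ is block triangular with distinct scalar diagonal blocks. So it is diagonalizable over $K$, and its $k$-th eigenspace maps isomorphically onto $K\otimes(V^k/V^{k-1})$. Every $A(z)$ commutes with $A(q)$ and so preserves these eigenspaces. Hence, on $K\otimes_Z\kappa$,
$$A(z)=\sum_\mu(\tau_\mu z)\,\pi_\mu,\qquad \pi_\mu=\prod_{\lambda\ne\mu}\frac{A(q)-\tau_\lambda q}{\tau_\mu q-\tau_\lambda q}.\tag{7}$$
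Here $\mu$ and $\lambda$ run over the distinct weights of $V$, and $\pi_\mu$ is a projector of rank $\dim V_\mu$.

### Step 1. $\Phi(F_n\mathbb W)\subset F_n\mathbb H^{\rm sph}$

By Proposition 5(c), it suffices to treat $a=\beta_V(X)$ with $V$ irreducible and $X$ of degree $\le n$. By Proposition 5(a) and (7),
$$\Phi(a)=\sum_\mu c_\mu\,\tau_\mu|_Z,\qquad c_\mu=\operatorname{tr}(\pi_\mu X)\in K .$$
The element $1\otimes q-\Delta(q)\in\mathcal E$ has PBW order $\le1$, so $A(q)-q$ has degree $\le1$. The polynomial $q-\tau_\lambda q$ also has degree $\le 1$. Thus each numerator in (7) has degree $\le1$, while each denominator has degree exactly one. It follows that $\deg c_\mu\le n$.

The element $u=\sum c_\mu\tau_\mu\varepsilon$ acts on $S$ as $\Phi(a)\circ\varepsilon$. So it preserves $S$, and $u=\varepsilon u\varepsilon$. The weights of $V$ are congruent modulo $\Lambda_0$, so $u$ is supported on one coset of $W_{\rm aff}$. Lemma 1 gives $u\in F_n\mathbb H^{\rm sph}$.

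### Step 2. $F_n\mathbb H^{\rm sph}\subset\Phi(F_n\mathbb W)$

Put
$$\mathcal A_n=\sum_kS_{\le k}\cdot\Phi(F_{n-k}\mathbb W)\ \subset\ \operatorname{Hom}_{\mathbb C}(Z,S).$$
Given $\mu\in\Lambda$, choose $V$ having a basis vector $v_i$ of weight $\mu$. The diagonal matrix unit
$$E_{ii}\in\operatorname{End}_S(S\otimes V)=S\otimes_Z\operatorname{End}_Z\kappa$$
has degree $\le0$. By Lemma 3 it lies in $\sum_kS_{\le k}\otimes F_{-k}\operatorname{End}_Z\kappa$, and $\operatorname{tr}(A(z)E_{ii})=\tau_\mu z$. So Proposition 5 gives
$$\tau_\mu|_Z\in\mathcal A_0 .$$
For $p\in S$ we have $\tau_\mu\circ p\,\Phi(a)=(\tau_\mu p)\cdot\tau_\mu|_Z\circ\Phi(a)$. Since $\Phi$ is a homomorphism, it follows that $\tau_\mu\mathcal A_n\subset\mathcal A_n$.

The elements of $W$ and the finite Demazure operators $\theta_{\alpha^\vee}$ act $Z$-linearly on $S$, with degrees $0$ and $-1$. Hence $W\mathcal A_n\subset\mathcal A_n$ and $\theta_{\alpha^\vee}\mathcal A_n\subset\mathcal A_{n-1}$.

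As $G$ is simply connected, for each $k\in\mathbb Z$ there is $\mu\in\Lambda$ with $\langle\mu,\alpha^\vee\rangle=-k$. Then $\theta_{\alpha^\vee+k}=\tau_\mu\theta_{\alpha^\vee}\tau_{-\mu}$, so every $\theta_\gamma$ maps $\mathcal A_n$ into $\mathcal A_{n-1}$. Therefore $F_n\mathbb H\cdot\mathcal A_0\subset\mathcal A_n$. Applying this to the inclusion $Z\to S$, which lies in $\mathcal A_0$, we get
$$F_n\mathbb H|_Z\subset\mathcal A_n.\tag{8}$$
Finally, $\varepsilon\mathcal A_n=\Phi(F_n\mathbb W)$, because $\varepsilon$ is $Z$-linear and $\varepsilon S_{\le k}=F_kZ$. This proves the inclusion.

### Step 3. $\ker\Phi$ is a torsion left $Z$-module

Let $\mathcal C\cong\prod_\mu\operatorname{Mat}_{\dim V_\mu}(K)$ be the commutant of $A(q)$ in $\operatorname{End}_K(K\otimes_Z\kappa)$. It contains the image of $\mathcal E$. We claim that this image spans $\mathcal C$ over $K$.

By the slice theorem, $\Sigma$ contains a regular semisimple element $y$. Its orbit is closed, and its stabilizer $T'$ is a maximal torus. Since $G$ is reductive, evaluation at $y$ is a surjection
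$$(\operatorname{End}V\otimes\mathcal O(\mathfrak g))^G\to\operatorname{End}_{T'}V .$$
The target has dimension $t=\sum_\mu(\dim V_\mu)^2=\dim_K\mathcal C$.

Choose $t$ homogeneous equivariant maps whose values at $y$ are linearly independent. Their restrictions to $\Sigma$ are linearly independent over $\mathcal O(\Sigma)$. Lift these maps to $\mathcal E$ by symmetrization. The lifts are $Z$-linearly independent in $\operatorname{End}_Z\kappa$, since the leading term of a relation would be a relation over $\mathcal O(\Sigma)$. This proves the claim.

Now let $a\in\ker\Phi$, and write $a=\beta_V(X)$. By Proposition 5(a), $\operatorname{tr}(A(q)^kX)=0$ for all $k\ge0$. Hence $\operatorname{tr}(\pi_\mu X)=0$ for all $\mu$.

Each diagonal block $\pi_\mu X\pi_\mu$ is thus traceless, and so is a sum of commutators in $\mathcal C$. Each off-diagonal block is the commutator $[\pi_\mu,\pi_\mu X\pi_\lambda]$. So $X$ is a sum of commutators $[C,X']$ with $C\in\mathcal C$. By the claim and Proposition 5(b), the $K$-linear extension of $\beta$ kills all such commutators. Therefore $a$ vanishes in $K\otimes_Z\mathbb W$, which means that $a$ is torsion.

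### Step 4. $P$ is a torsion-free left $Z$-module

In this step only, we use the ordinary filtration of $D$ by order. Let $d=\dim N$. The symbols of a basis of $\mathfrak k$ are $2d$ functions on $G\times\mathfrak g$. Their zero scheme $Y$ has underlying set
$$\{(g,y):\ y\in\mathfrak b\cap\operatorname{Ad}(g^{-1})\mathfrak b\}.$$
Over the Bruhat cell $BwB$, which has dimension $\dim B+\ell(w)$, this set is a vector bundle of rank $\dim B-\ell(w)$. So the irreducible components of $Y$ are the closures of these bundles, and each has dimension $2\dim B=2\dim G-2d$. Thus $Y$ is a complete intersection.

The associated graded of the Chevalley–Eilenberg complex
$$D\otimes\wedge^2\mathfrak k\to D\otimes\mathfrak k\to D$$
is the Koszul complex of these symbols, so it is exact in the middle. By induction on order, every element of $D\mathfrak k$ of order $k$ lies in $D_{\le k-1}\mathfrak k$. Hence $\operatorname{gr}P=\mathcal O(Y)$.

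Let $0\ne z\in Z$. Its symbol is a nonzero invariant polynomial in $y$, so it does not vanish identically on any Cartan subalgebra. Any two Borel subalgebras contain a common Cartan subalgebra. So $\sigma(z)$ does not vanish identically on any component of $Y$. A complete intersection has no embedded components, so $\sigma(z)$ is not a zero divisor in $\mathcal O(Y)$. Therefore $z$ acts injectively on $P$.

Since $\mathbb W\subset P$, Steps 3 and 4 show that $\Phi$ is injective. Steps 1 and 2 show that $\Phi(F_n\mathbb W)=F_n\mathbb H^{\rm sph}$. For $z\in Z$, the operator $\Phi(z)$ is multiplication by $z$, which is the element $z\varepsilon\in\mathbb H^{\rm sph}$. The theorem is proved. ∎

## 7. The extended version

The Miura bimodule of [Gi] is $\mathbb M=S\otimes_Z\mathbb W$, with the tensor product filtration. The algebra $S\rtimes W$ acts on its first factor.

**Corollary.** *This action extends to an action of $\mathbb H$ commuting with the right action of $\mathbb W$. For every such extension, in particular the one in [Gi], the maps*
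$$\mathbb H\varepsilon\to\mathbb M,\quad u\mapsto u(1\otimes1),\qquad\text{and}\qquad\mathbb H\to\operatorname{End}_{\mathbb W^{\rm op}}\mathbb M$$
*are filtered isomorphisms. The first restricts to a filtered algebra isomorphism $\mathbb H^{\rm sph}\to\mathbb M^W=\mathbb W$ that is the identity on $Z$.*

*Proof.* The map $p\otimes a\mapsto p\,\Phi(a)$ from $\mathbb M$ to $\operatorname{Hom}_{\mathbb C}(Z,S)$ is injective, because $S$ is free over $Z$ and $\Phi$ is injective. It sends $F_n\mathbb M$ onto $\mathcal A_n$, which equals $F_n\mathbb H|_Z$ by Step 1 and (8). So $\mathbb M\cong\mathbb H\varepsilon$. This gives one extension, for which the assertions about the first map hold.

Let $p_i$ be a homogeneous $Z$-basis of $S$, with dual basis $p_i^*:S\to Z\subset S$. By Galois theory, $p_i^*\in K\rtimes W$, with homogeneous coefficients of degree $-\deg p_i$. Lemma 1 gives $p_i^*\in\varepsilon F_{-\deg p_i}\mathbb H$. Since $1=\sum p_i\varepsilon p_i^*$, the second map has the filtered inverse $\phi\mapsto\sum\phi(p_i\varepsilon)p_i^*$.

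Any other extension is therefore given by an algebra endomorphism $\varrho$ of $\mathbb H$ that fixes $S\rtimes W$. The element $\varrho(\tau_\mu)\tau_{-\mu}$ commutes with $S$, so it lies in $K\cap\mathbb H=S$. It is invertible, so it is a constant $\chi(\mu)$. The character $\chi$ of $\Lambda$ is $W$-invariant, hence trivial on $\Lambda_0$. So $\varrho$ multiplies each $\theta_w$ by a nonzero constant. It is thus a filtered automorphism fixing $\varepsilon$ and $S$, and all the assertions persist. ∎

Passing to Rees algebras and Rees modules gives the graded statements over $\mathbb C[\hbar]$ in [Gi, Theorem 8.1.2].

## References

- [BBP] R. Bezrukavnikov, A. Braverman, L. Positselskii, *Gluing of abelian categories and differential operators on the basic affine space*, J. Inst. Math. Jussieu 1 (2002), 543–557.
- [BF] R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008), 39–72.
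- [BFM] R. Bezrukavnikov, M. Finkelberg, I. Mirković, *Equivariant homology and K-theory of affine Grassmannians and Toda lattices*, Compos. Math. 141 (2005), 746–768.
- [GG] W. L. Gan, V. Ginzburg, *Quantization of Slodowy slices*, Int. Math. Res. Not. (2002), 243–255.
- [Ga] T. Gannon, *Classification of nondegenerate G-categories*, arXiv:2206.11247.
- [GaG1] T. Gannon, V. Ginzburg, *Quantization of the universal centralizer and central D-modules*, arXiv:2409.18054.
- [GaG2] T. Gannon, V. Ginzburg, *The coordinate ring of the universal centralizer via Demazure operators*, arXiv:2604.25842.
- [Gi] V. Ginzburg, *Nil Hecke algebras and Whittaker D-modules*, arXiv:1706.06751.
- [GKV] V. Ginzburg, M. Kapranov, E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997), 1–19.
- [GR] V. Ginzburg, S. Riche, *Differential operators on G/U and the affine Grassmannian*, J. Inst. Math. Jussieu 14 (2015), 493–575.
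- [Ka] A. Kalmykov, *Shuffle products, degenerate affine Hecke algebras, and quantum Toda lattice*, arXiv:2505.09520.
- [Kl] D. Klyuev, *Residue construction of quantized Coulomb branches*, arXiv:2608.01379.
- [K1] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.
- [K2] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978), 101–184.
- [KK] B. Kostant, S. Kumar, *The nil Hecke ring and cohomology of G/P for a Kac–Moody group G*, Adv. Math. 62 (1986), 187–237.
- [Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Progr. Math. 204, Birkhäuser, 2002.
- [Li] W.-W. Li, *Harish-Chandra D-modules for bi-Whittaker reduction*, arXiv:2602.21805.
- [Lo1] G. Lonergan, *A Fourier transform for the quantum Toda lattice*, arXiv:1706.05344.
- [Lo2] G. Lonergan, *A remark on descent for Coxeter groups*, arXiv:1707.01156.
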